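\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{bigthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hE}{\widehat{E}}

\title{On edge-primitive $2$-arc-transitive graphs of large valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

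\begin{document}
\begin{abstract}
For every sufficiently large $d$ we classify the edge-primitive $2$-arc-transitive graphs of valency $d$, up to finitely many exceptions, and we decide when there are infinitely many of them. In particular, only finitely many edge-primitive graphs have a given large prime valency. The main step is to describe the graphs whose edge-stabiliser is almost simple.
\end{abstract}
\maketitle

A graph is \emph{edge-primitive} if its automorphism group acts primitively on its edges. (All our graphs are finite and connected.) The subject began with a finiteness theorem: Weiss \cite{We} showed that there are just four edge-primitive graphs of valency $3$. Giudici and Li \cite{GL} developed the general theory, after which Guo, Feng and Li found that there are finitely many of valency $4$ \cite{GFL4} but infinitely many of valency $5$ \cite{GFL5}. It is natural to ask which of these two behaviours occurs for a given valency.

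An \emph{$s$-arc} is a walk of length $s$ that never immediately reverses, and a graph is \emph{$s$-arc-transitive} if its automorphism group is transitive on $s$-arcs. Li and Zhang \cite{LZ} determined the edge-primitive $4$-arc-transitive graphs. Lu \cite{Lu} proved that an edge-primitive $2$-arc-transitive graph of valency at least $3$ is complete bipartite or has an almost simple automorphism group, and Han, Liao and Lu \cite{HLL} found those with a soluble edge-stabiliser. Giudici and King \cite{GK} studied the $3$-arc-transitive case. There an almost simple edge-stabiliser must have socle $\A_6$, and they obtained infinitely many graphs of valency $7$ from chains $\A_6<\A_7$ in classical groups. For $2$-arc-transitive graphs the socle can be arbitrarily large, and no list of the relevant maximal subgroups is available. We deal with this case for large valency, and use it to answer the question above. In the three theorems below, $d_0$ is an absolute constant.

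\begin{bigthm}\label{t:val}
Let $d\geq d_0$. There are infinitely many edge-primitive $2$-arc-transitive graphs of valency $d$ if and only if either $4$ divides $d$, or $d$ is odd and $d=bc$ with $c\equiv1\pmod 4$ and $3\leq b\leq 2c-5$. If $d$ is prime, then there are only finitely many edge-primitive graphs of valency $d$.
\end{bigthm}

The infinite families come from representations. Let $(H_0,S)$ be $(\A_d,\A_{d-1})$, or $(\ASL_k(q),\SL_k(q))$ with $d=q^k$, $k\geq3$ and $k\equiv 1\pmod{q-1}$. Let $V$ be an $\overline{\F}_p$-module for $2.\A_d$ in the first case, and a faithful $\overline{\F}_p$-module for $H_0$ with $p\nmid q$ in the second. Suppose that $\dim V>1$ and that $V$ is irreducible on $S$. Let $T=T(V)$ be the finite simple classical group determined by the field of definition and the invariant forms of $V|_S$. A module for $2.\A_n$ is \emph{stable} if it is isomorphic to its conjugate by a transposition. We call $V$ \emph{admissible} if $H_0\leq T$ and, when $H_0=\A_d$, the module $V$ is not stable but $V|_S$ is stable.

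For admissible $V$ put $\hE=N_{\Aut(T)}(S)$. We shall see that $H_0$ has exactly two conjugates $H_0,H_0^*$ under $\hE$. The graph $\Gamma(V)$ has as vertices the $T$-conjugates of $H_0$ and $H_0^*$, and as edges the $T$-conjugates of $\{H_0,H_0^*\}$.

\begin{bigthm}\label{t:class}
Let $d\geq d_0$. If $V$ is as in Table \ref{tab} and $p$ is sufficiently large in terms of $d$, then $\Gamma(V)$ is edge-primitive and $2$-arc-transitive of valency $d$. All but finitely many edge-primitive $2$-arc-transitive graphs of valency $d$ arise in this way.
\end{bigthm}

\begin{table}[!h]
\caption{The modules in Theorem \ref{t:class}}\label{tab}
\centering\small
\begin{tabular}{c c p{5.6cm} p{5.2cm}}
Type & $H_0$ & $V$ & Conditions\\ \hline
I & $\A_d$ & half of the Specht module for the self-conjugate partition whose diagonal hook lengths $h_1,\dots,h_b$ are consecutive odd integers $\geq5$ & $\sum h_i=d$, $b\geq3$, $b\equiv d\pmod4$, and $\prod h_i$ is a square modulo $p$\\
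II & $\A_d$ & half of the spin module whose parts $h_1,\dots,h_b$ are consecutive integers $\geq3$ & as for type I\\
III & $\ASL_k(q)$ & admissible (see Lemma \ref{l:aff}) & $\hE$ lies in no $\cC_2$-subgroup of $T\hE$, and normalises no $Y\cong\PSL_{k+1}(q)$ with $S<Y\leq T$\\ \hline
\end{tabular}
\end{table}

Our third result allows no exceptions and holds in every characteristic.

\begin{bigthm}\label{t:as}
Let $\Gamma$ have valency $d\geq d_0$, and let $G\leq\Aut(\Gamma)$ be primitive on edges and transitive on $2$-arcs, with an almost simple edge-stabiliser. Then $\Gamma$ is $\K_{d+1}$, $\K_{d,d}$, the point--hyperplane non-incidence graph of $\mathrm{PG}(k,q)$ with $d=q^k$, or $\Gamma(V)$ for an admissible module $V$.
\end{bigthm}

\begin{rem}
Type III occurs for every large valency $2^k$ (Construction \ref{c:cusp}). We have not computed $d_0$. For each $d$ there are finitely many admissible modules in small characteristic, and we do not decide which of these give edge-primitive graphs.
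\end{rem}

\begin{rem}
To prove edge-primitivity we must exclude overgroups of $S$ that are irreducible on $V$. The closest earlier work on this problem is by Husen \cite{Hu} and Magaard and Malle \cite{MM} for alternating groups, and by Magaard, R\"ohrle and Testerman \cite{MRT} for classical groups. The strategy of finding a small submodule for a large subgroup is taken from these papers. Counting characters of an abelian unipotent subgroup is the method of Landazuri and Seitz.
\end{rem}

Section \ref{s:pre} collects known results and Section \ref{s:con} describes the admissible modules. Theorem \ref{t:as} is proved in Sections \ref{s:alt} and \ref{s:lie}, according to the socle of $G$. Section \ref{s:max} decides edge-primitivity in large characteristic, and Section \ref{s:val} contains the proofs of Theorems \ref{t:val} and \ref{t:class}.

\section{Preliminaries}\label{s:pre}

From now on $d$ is \emph{large}, that is, greater than an absolute constant which we increase finitely often. We follow \cite{KL} for classical groups and for Aschbacher's classes $\cC_1,\dots,\cC_8,\cS$. The socle of a member of $\cS$ is absolutely irreducible and has trivial centraliser in the automorphism group of the classical group. We often identify a group with its preimage in a covering group, and we write $V^K$ for the fixed space of $K$. If $X$ is irreducible on $V$ and $K\leq X$ leaves invariant a subspace $U\ne0$, then
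\begin{equation}\label{e:frob}
\dim V\leq |X:K|\dim U.
\end{equation}
We use freely the list of $2$-transitive groups \cite[Tables 7.3, 7.4]{Ca} and the Landazuri--Seitz bounds on cross-characteristic degrees \cite[Theorem 5.3.9]{KL}.

\begin{lem}[{see \cite{Lu}}]\label{l:lu}
Let $G\leq\Aut(\Gamma)$ be edge-primitive, where $\Gamma$ has valency $d\geq3$.
\begin{enumerate}
\item[(a)] If $d$ is prime, then $\Gamma$ is $2$-arc-transitive.
\item[(b)] If $G$ is $2$-arc-transitive, then $\Gamma\cong\K_{d,d}$ or $G$ is almost simple.
\item[(c)] (Gardiner, Weiss) If $G$ is $2$-arc-transitive and some $1\ne g\in G$ fixes all neighbours of two adjacent vertices, then $G_v^{\Gamma(v)}$ has a normal subgroup $\PSL_k(q)$ acting on projective points.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Theorem 6.1, Proposition 7.1]{HHM}}]\label{l:hhm}
Let $S$ be a quasisimple group of Lie type of large order. Suppose that an irreducible cross-characteristic module for $S$ is induced from a module $M$ for a maximal subgroup $P$. Then $P$ is parabolic, and its unipotent radical acts trivially on $M$.
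\end{lem}

The next lemma is read off from Aschbacher's theorem and \cite[Chapter 4]{KL}.

\begin{lem}\label{l:geo}
Let $Y$ be a simple classical group of characteristic $\ell$ and large dimension. Let $E$ be an almost simple maximal subgroup of an almost simple group with socle $Y$, and let $S\neq Y$ be the socle of $E$.
\begin{enumerate}
\item[(a)] If $S$ has large order, and is alternating or of Lie type in characteristic other than $\ell$, then $E\in\cS$.
\item[(b)] Suppose that $S$ is $\PSL_k(q)$, $\mathrm{PSp}_k(q)$ or $G_2(q)$ with $\ell\mid q$, and lies in a proper parabolic subgroup of $Y$. Then $S=\PSL_k(q)$. Either $Y=\PSL_{k+1}(q)$ and $E$ stabilises a non-incident point--hyperplane pair, or $Y$ is $\mathrm{PSp}_{2k}(q)$ with $q$ odd, $\mathrm{P}\Omega^+_{2k}(q)$ or $\mathrm{PSU}_{2k}(q^{1/2})$, and $E$ stabilises a pair of complementary totally singular $k$-spaces.
\item[(c)] If $S=\PSL_k(q)$ with $\ell\mid q$ and $k$ large, then $E$ is as in (b), is a subfield subgroup, or lies in $\cS$.
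\end{enumerate}
\end{lem}

Every element of $2.\A_n$ is conjugate in $2.\Sy_n$ to each generator of the cyclic group that it generates, by Schur's description of the classes \cite{HH}. Write $\sigma$ for conjugation by a transposition. Then for every irreducible module $V$ of $2.\A_n$,
\begin{equation}\label{e:gal}
\text{the dual and the Frobenius twists of $V$ are isomorphic to $V$ or $V^\sigma$.}
\end{equation}

To prove Theorem \ref{t:as} we work under the following hypothesis, where $G$ is almost simple by Lemma \ref{l:lu}.

\begin{hyp}\label{h}
The graph $\Gamma\not\cong\K_{d,d}$ has valency $d$, and $G\leq\Aut(\Gamma)$ is edge-primitive and $2$-arc-transitive with socle $T$. For an edge $\{u,v\}$ put $E=G_{\{u,v\}}$, $H=G_v$ and $A=G_{uv}$. The group $E$ is almost simple with socle $S$.
\end{hyp}

Note that $|E:A|=2$, $E=N_G(S)$, $C_G(S)=1$ and $G=TE=\langle E,H\rangle$. No nontrivial subgroup of $H$ is normalised by both $E$ and $H$.

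\begin{lem}\label{l:H}
Under Hypothesis \ref{h}, one of the following holds.
\begin{enumerate}
\item[(a)] $H=\A_d$, $A=S=\A_{d-1}$ and $E=\Sy_{d-1}$.
\item[(b)] $H=N{:}A$, where $N=\F_q^k$ is the natural module for $S$ and $d=q^k$. Here $S$ is $\SL_k(q)$ with $(k,q-1)=1$, or $S$ is $\Sp_k(q)$ or $G_2(q)$ with $q>2$ even.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel of $H$ on $\Gamma(v)$ is normal in $A$. If it were nontrivial, its socle would be $S$, and $S$ would be normal in both $H$ and $E$. So $H$ is a $2$-transitive group with almost simple point stabiliser $A$. Since $A<E\leq\Aut(S)$, the group $A$ is not $\Sy_{d-1}$, $\mathrm{O}^\pm_{2k}(2)$ or $\Sp_k(2)$. The list of $2$-transitive groups gives the result.
\end{proof}

Put $H_0=H$ in case (a). In case (b) put $H_0=N{:}S$, and let $r$ be the prime dividing $q$. As $H_0$ is perfect, it lies in $T$. It is not normalised by $E$.

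\section{Admissible modules}\label{s:con}

We begin with the affine groups. Let $H_0=N{:}S$ be as in Lemma \ref{l:H}(b), and fix a nontrivial character $\chi$ of $N$. Let $B$ and $P$ be the stabilisers in $S$ of $\chi$ and of $\F_q\chi$. Let $Q$ be the unipotent radical of $P$, and put $L=P/Q$ and $L'=B/Q$.

\begin{lem}\label{l:aff}
Let $V$ be a faithful $\overline\F_pH_0$-module, with $p\neq r$, that is irreducible on $S$. Let $U=V_\chi$ be the $\chi$-eigenspace.
\begin{enumerate}
\item[(a)] $S=\SL_k(q)$ with $k\geq3$ and $k\equiv1\pmod{q-1}$. In particular $k\geq q$, so $k$ is large.
\item[(b)] $Q$ is trivial on $U$, and the $q-1$ conjugates of $U$ under $L=\GL_{k-1}(q)$ are pairwise non-isomorphic irreducible modules for $L'=\SL_{k-1}(q)$.
\item[(c)] The group of all transvections in $L'$ with a given centre, or with a given axis, fixes no nonzero vector of $U$.
\item[(d)] $V^Q=\bigoplus_{a\in\F_q^*}V_{a\chi}$.
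\end{enumerate}
If $p\nmid|H_0|$, then every $L'$-module $U$ satisfying (b) and (c) arises from such a $V$.
\end{lem}
\begin{proof}
We have $V|_S=\mathrm{Ind}_B^SU$, so $\mathrm{Ind}_B^PU$ is irreducible, and $Q$ acts trivially on it by Lemma \ref{l:hhm}. As $L/L'$ is cyclic of order $q-1$, the conjugates of $U$ are distinct. Hence $C_L(L')\leq L'$. If $S$ is $\SL_2(q)$, $\Sp_k(q)$ or $G_2(q)$, then $L\cong L'\times\F_q^*$ with $q>2$, a contradiction. So $S=\SL_k(q)$ with $k\geq3$, and all scalars of $\GL_{k-1}(q)$ have determinant $1$. This proves (a) and (b).

Let $\chi'\notin\F_q\chi$. The stabiliser of both $\chi$ and $\chi'$ is $(Q_0\times Q_1){:}\SL_{k-2}(q)$, where $Q_0\leq Q$ and $Q_1$ acts on $U$ as a full group of transvections of $L'$. Some element of $S$ maps $(\chi,\chi')$ to $(\chi',-\chi)$, centralises $\SL_{k-2}(q)$ and interchanges $Q_0$ and $Q_1$. The orbits of $B$ on nontrivial characters are the $q-1$ multiples of $\chi$ and one further orbit. So, given (b), Mackey's formula yields
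\[
\dim\mathrm{End}_S(V)=1+\dim\mathrm{End}_{\SL_{k-2}(q)}(U^{Q_1}).
\]
Thus $U^{Q_1}=0$. The groups in (c) all have the same order, and their nontrivial elements are conjugate, so their fixed spaces have the same dimension. This gives (c). Also $Q_0$ has no fixed vector in $V_{\chi'}$, which gives (d). The converse follows from the same formula, applied to the module induced from $\chi\otimes U$.
\end{proof}

One of the groups in (c) has a regular orbit on the nonzero vectors of the natural module of $L'$, and another has a regular orbit on those of its dual. Hence
\begin{equation}\label{e:star}
\parbox{0.85\textwidth}{$V^Q$ contains no direct sum of nonzero subspaces that $L'$ permutes as it permutes the nonzero vectors of its natural module or of the dual module.}
\end{equation}

\begin{lem}\label{l:twin}
If $V$ is admissible, then $\hE$ is almost simple and $H_0$ has exactly two conjugates under $\hE$.
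\end{lem}
\begin{proof}
We have $C_{\Aut(T)}(S)=1$. Let $H_0=\A_d$. By \eqref{e:gal}, $V|_S$ is self-dual and defined over $\F_p$. Since it is stable, $\sigma$ is induced by a similarity, and so $\hE\cong\Sy_{d-1}$. As $V$ is not stable, $\hE$ does not normalise $H_0$.

Let $H_0=\ASL_k(q)$. By Lemma \ref{l:aff}, the eigenspaces of $N$ are the irreducible $L'$-summands of $V^Q$ and their images under $S$. They form an $S$-set isomorphic to $\F_q^k\setminus\{0\}$. The isomorphism is unique up to a scalar, so it determines the additive structure. Hence $N$ is determined by $V|_S$ and the $S$-class of $P$. Only two classes can be obtained from that of $P$ by automorphisms of $S$. Finally, the inverse-transpose automorphism interchanges these classes and twists $V|_S$ to its dual, so it is induced by an automorphism of $T$.
\end{proof}

\begin{construction}\label{c:graph}
Let $V$ be admissible. Let $T\leq G\leq T\hE$, and suppose that $E=N_G(S)$ does not normalise $H_0$. Then $G=TE$ is arc-transitive on $\Gamma(V)$. The edge-stabiliser is $E$, since $H_0\cap H_0^*=S$. The subgroups of $H_0$ isomorphic to $S$ are all conjugate, so the vertex-stabiliser is $H_0N_E(H_0)$. It acts on the neighbours as it does on the $d$ conjugates of $S$ in $H_0$. Thus $\Gamma(V)$ has valency $d$ and $G$ is $2$-arc-transitive, and $G$ is edge-primitive precisely when $E$ is maximal in $G$.
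\end{construction}

Now let $H_0=\A_d$ and $p>d+1$. We recall some character theory from \cite{JK,HH}. A non-stable irreducible module for $2.\A_d$ is labelled by a sequence $h_1>\dots>h_b$ with sum $d$ and $d-b$ even. Either it is half of the Specht module whose diagonal hook lengths are the $h_i$, and we put $\delta=2$, or it is half of the spin module with parts $h_i$, and we put $\delta=1$. Its character field is generated by the square root of $(-1)^{(d-b)/2}\prod h_i$. Its restriction to $2.\A_{d-1}$ has one stable constituent for each $i$ such that $h_i-\delta$ is positive and is not a term of the sequence. If $h_b=1$ there is also one non-stable constituent, labelled by $h_1,\dots,h_{b-1}$. A stable module restricts irreducibly only if it is a Specht module for a rectangle or a spin module for a staircase $(j,j-1,\dots,1)$.

\begin{lem}\label{l:lab}
For $p>d+1$, the admissible modules with $H_0=\A_d$ are those labelled by an arithmetic progression with difference $\delta$ such that $h_b>1$, $b\equiv d\pmod4$ and $\prod h_i$ is a square modulo $p$. The restriction $V|_S$ is labelled by the partition
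\[
\mu=(a^{b-1},a-1,b^{a-b})\ \text{ if }\delta=2,\qquad \mu=(h_1,\dots,h_{b-1},h_b-1)\ \text{ if }\delta=1,
\]
where $h_1=2a-1$ in the first case.
\end{lem}
\begin{proof}
The restriction is irreducible and stable exactly when the $h_i$ form such a progression with $h_b>1$. Then $H_0\leq T$ exactly when $V$ is self-dual and defined over $\F_p$.
\end{proof}

\section{Alternating groups}\label{s:alt}

The aim of this section is the following result.

\begin{prop}\label{p:alt}
If Hypothesis \ref{h} holds and $T$ is alternating, then $\Gamma\cong\K_{d+1}$.
\end{prop}

Let $T=\A_m$ act on a set $\Delta$ of size $m$. In the next two lemmas we suppose that $E$ is primitive on $\Delta$, and we fix $\alpha\in\Delta$. Then $S$ is transitive and $E_\alpha$ is maximal in $E$.

\begin{lem}\label{l:alt1}
Case (a) of Lemma \ref{l:H} does not occur.
\end{lem}
\begin{proof}
Regard $E$ and $H$ as subgroups of $\Sy_d=\mathrm{Sym}(\Gamma(v))$, with $E$ fixing $u$. Since $H=AH_\alpha$, the group $H_\alpha$ is transitive on $\Gamma(v)$. Its point stabiliser $A_\alpha$ has index $2$ in $E_\alpha$. It suffices to show that $E_\alpha$ normalises $H_\alpha$ in $\Sy_d$. For then the action of $\Sy_d$ on the cosets of $H_\alpha E_\alpha$ extends the actions of both $E$ and $H$ on $\Delta$, and so $E$ normalises $H$ in $G$, a contradiction.

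Suppose that $E_\alpha$ is not primitive on $\Gamma(v)\setminus\{u\}$. Then $A_\alpha$ contains a double transposition, so $H_\alpha$ is imprimitive. Hence $A_\alpha$ is intransitive on $\Gamma(v)\setminus\{u\}$. It has two orbits there and is primitive on each. One orbit together with $u$ is a block for $H_\alpha$, and the other orbit must be a single block. Therefore $H_\alpha=(\Sy_{d/2}\wr\Sy_2)\cap\A_d$, which $E_\alpha$ normalises.

Now let $E_\alpha$ be primitive, so that $H_\alpha$ is $2$-transitive. If $E_\alpha=\AGL_j(\ell)$, then the list of $2$-transitive groups gives $j=1$ and $H_\alpha=\PSL_2(\ell)$. In that case $E_\alpha$ is a point stabiliser in $\mathrm{PGL}_2(\ell)$, as required. Otherwise $A_\alpha$ has trivial soluble radical. Then either $H_\alpha=\Sp_{2j}(2)$, or $H_\alpha$ is affine and the socle of $A_\alpha$ is $\SL_j(\ell)$, $\Sp_j(\ell)$ or $G_2(\ell)$ for a prime power $\ell$. In the affine case the fixed-point sets of the point stabilisers in this socle are blocks of size $\ell-1$ for $E_\alpha$, so $\ell=2$. Thus $A_\alpha$ is $\mathrm{O}^\pm_{2j}(2)$, $\SL_j(2)$ or $\Sp_j(2)$, with $j$ large. Each of these is self-normalising in $\Sy_{d-1}$, contrary to $|E_\alpha:A_\alpha|=2$.
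\end{proof}

\begin{lem}\label{l:alt2}
Case (b) of Lemma \ref{l:H} does not occur.
\end{lem}
\begin{proof}
The orbit $\Sigma=\alpha^N$ is a nontrivial affine space for $N/N_\alpha$. Its stabiliser $D$ in $S$ acts on it transitively by affine maps. Thus $|D:S_\alpha|=|N:N_\alpha|$ is a nontrivial power of $r$, and $S_\alpha$ is not parabolic.

Suppose that $D$ is reducible on $N$ over $\F_r$. Then $S_\alpha$ is reducible, non-parabolic and not maximal in $S$. By the description of the maximal subgroups of $E$ in \cite{KL,BHRD}, we have $S=\SL_k(q)$, and $S_\alpha$ is the stabiliser of complementary subspaces $U_1,U_2$ of dimensions $a\neq b$. So $D$ is the stabiliser of $U_1$, say, and $q^{ab}=|N:N_\alpha|\in\{q^{a+b},q^b\}$. This forces $a=1$ and $N_\alpha=U_1$. The unipotent radical of $D$ then acts on $\Sigma$ as the translation group, so $\mathrm{Hom}(U_2,U_1)\cong U_2$ as $\F_rS_\alpha$-modules. Hence $b=2$. Comparing the actions of the scalars on $U_2$ shows that $q-1$ divides $r^i+3$ for some $r^i<q$. This is impossible for large $d$.

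So $D$ is irreducible and $N_\alpha=1$. Since $D$ fixes no point of $\Sigma$, we have $H^1(D,N)\neq0$. By \cite[Theorem 3]{AS}, the socle of $D$ is a product $K_1\times\dots\times K_t$ of conjugate nonabelian simple groups $K_i\cong K$, and $N=\bigoplus N_i$ with $N_i=[N,K_i]$. The socle fixes no point of $\Sigma$, as such a point would be unique. The orbits of the $K_i$ have $r$-power length; let $r^a>1$ be the greatest. As $|\Sy_t|_r<r^t$, we have $|N|<(r^{a+1}|\Out(K)|_r)^t$. Thus $|N_i|\leq r^a|\Out(K)|_r$.

By \cite{Gu}, the pair $(K,r^a)$ is $(\A_{r^a},r^a)$, $(\PSL_j(\ell),(\ell^j-1)/(\ell-1))$, $(\PSL_2(11),11)$, $(\mathrm{M}_{11},11)$, $(\mathrm{M}_{23},23)$ or $(\mathrm{PSU}_4(2),27)$. The minimal degrees in \cite[\S5.3]{KL} leave only $r^a=8$ and $K_i=\GL(N_i)$ with $|N_i|=8$ or $16$. So $S_\alpha\cap K_i$ contains elements $x$ of order $7$ with $|[N,x]|=8$. Since $x$ is $\F_q$-linear of determinant $1$, we have $q=2$ and $S=\SL_k(2)$. The elements of $S_\alpha$ of this kind are permuted by $E_\alpha$. Each of them lies in some $K_i$, and they generate a group whose homogeneous components on $N$ are the $N_i$. Therefore $E_\alpha$ normalises the stabiliser in $S$ of the decomposition $\bigoplus N_i$. This is a proper subgroup of $S$ containing $D>S_\alpha$, contrary to the maximality of $E_\alpha$.
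\end{proof}

\begin{proof}[Proof of Proposition \ref{p:alt}]
By Lemmas \ref{l:alt1} and \ref{l:alt2}, $E$ is not primitive on $\Delta$. As $E$ is almost simple and maximal, $(G,E)$ is $(\Sy_d,\Sy_{d-1})$ or $(\A_{d+1},\Sy_{d-1})$. The first case gives $H=T$, which is absurd. In the second $H$ is a point stabiliser, and $\Gamma\cong\K_{d+1}$.
\end{proof}

\section{Groups of Lie type}\label{s:lie}

In this section Hypothesis \ref{h} holds and $T$ is of Lie type in characteristic $p$. We end with the proof of Theorem \ref{t:as}.

\begin{lem}\label{l:def}
If $H$ is affine and $p=r$, then $\Gamma$ is the point--hyperplane non-incidence graph of $\mathrm{PG}(k,q)$.
\end{lem}
\begin{proof}
By the Borel--Tits theorem, $H_0$ lies in a proper parabolic subgroup $P_T$ whose unipotent radical contains $N$. The fixed subcomplex of $S$ in the building of $T$ is convex and $E$-invariant, and $E$ normalises no proper parabolic subgroup. By the Centre Theorem \cite{RC}, $S$ also lies in a parabolic subgroup opposite to $P_T$, and so in a Levi subgroup. This Levi subgroup has trivial centre, since $C_T(S)=1$. That can happen for only finitely many $T$ of each rank. So $T$ is classical of large dimension, and Lemma \ref{l:geo}(b) applies.

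If $E$ stabilises a pair of totally singular $k$-spaces, then $P_T$ is the stabiliser of one of them. Its unipotent radical is then an irreducible $\F_rS$-module of order greater than $q^k$, and cannot contain $N$. So $T=\PSL_{k+1}(q)$, and $N$ is the unipotent radical of the stabiliser of a point or hyperplane. Thus $H$ is the stabiliser in $G$ of a point or hyperplane, while $E$ is the stabiliser of a non-incident pair.
\end{proof}

In the remaining cases $S$ has no nontrivial projective representation of small degree in characteristic $p$. So $T$ is classical of large dimension, and $E\in\cS$ by Lemma \ref{l:geo}(a). Let $V$ be the natural module of $T$, extended to $\overline\F_p$. Then $T=T(V)$.

\begin{lem}\label{l:cl1}
If $H=\A_d$, then $V$ is admissible.
\end{lem}
\begin{proof}
Let $g\in E=\Sy_{d-1}$ be a transposition, inducing $\sigma$. As an automorphism of $T$, it is the product of a linear map and a map $\theta$ composed of a field automorphism and possibly duality. So $(V|_S)^\sigma\cong(V|_S)^\theta$. By \eqref{e:gal}, $V^\theta$ is isomorphic to $V$ or $V^\sigma$.

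If $V^\theta\cong V^\sigma$, then some $g'\in\mathrm{PGL}(V)g$ normalises $H$ and induces $\sigma$ on it. Then $g'g^{-1}$ centralises $S$, so it is trivial and $E$ normalises $H$, a contradiction. Hence $V\cong V^\theta\not\cong V^\sigma$, and $V|_S$ is stable.
\end{proof}

\begin{lem}\label{l:cl2}
If $H$ is affine and $p\neq r$, then $V$ is admissible.
\end{lem}
\begin{proof}
The group $S$ has trivial Schur multiplier. By Lemma \ref{l:aff}, it is enough to lift $N$ to an $S$-invariant subgroup of $\GL(V)$. Let $\widehat N$ be its full preimage.

Suppose that $\widehat N$ is nonabelian. The commutator map is then a nondegenerate invariant alternating form on $N$. So $q$ is even and $S$ is $\Sp_k(q)$, with $k\geq2$, or $G_2(q)$. If $q\leq4$ then $k$ is large, and $S$ acts projectively and nontrivially on the faithful irreducible $\widehat N$-module of dimension $q^{k/2}$. This contradicts the Landazuri--Seitz bound.

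If $q>4$, choose a root subgroup $\SL_2(q)\leq S$ that acts on a nondegenerate $2$-space $N_2\leq N$ as on its natural module, up to a field twist. Let $C$ be a Sylow $2$-subgroup of it, and $Z=[N_2,C]=C_{N_2}(C)$. For the torus of order $q-1$, the groups $C$ and $Z$ are isomorphic irreducible $\F_2$-modules, and they are not self-dual. So the invariant pairing $(c,z)\mapsto[\hat z,c]$ is trivial, that is, $C$ centralises $\widehat Z$. Let $1\neq c\in C$ and $x\in\widehat N_2$. Then $y=x^{-1}x^c\in\widehat Z$ is both inverted and centralised by $c$, so $y^2=1$. But $x^2$ is a scalar, so $y^2=[x,x^c]$, and this is nontrivial for suitable $x$. This contradiction shows that $\widehat N$ is abelian.

The characters of $\widehat N$ that extend the identity map on scalars form an affine space over the dual $N^*$ of $N$, and $V|_S$ is induced from the stabiliser of one of them. Suppose that $S$ has no fixed point on this space. Then $H^1(S,N^*)\neq0$. By \cite{JP}, $S$ is $\Sp_k(q)$ or $G_2(q)$ and this cohomology group is $1$-dimensional over $\F_q$. So the space is isomorphic, as an $S$-set, to the set of quadratic forms polarising to the symplectic form. The stabilisers are the non-parabolic maximal subgroups $\mathrm{O}_k^\pm(q)$, or $\SL_3(q).2$ and $\mathrm{SU}_3(q).2$, contrary to Lemma \ref{l:hhm}. Hence $S$ fixes a character, and its kernel is the required lift.
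\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}]
We may assume Hypothesis \ref{h}, and $T$ is not sporadic since $d$ is large. By Proposition \ref{p:alt} and Lemmas \ref{l:def}--\ref{l:cl2}, we may also assume that $T=T(V)$ with $V$ admissible. By Construction \ref{c:graph}, $G$ acts on $\Gamma(V)$ with edge-stabiliser $E$ and vertex-stabiliser $H_0A=H$. Hence $\Gamma\cong\Gamma(V)$.
\end{proof}

\section{Classical groups: large characteristic}\label{s:max}

Fix $d$, put $n=d-1$, and let $p$ be sufficiently large in terms of $d$. We prove the following.

\begin{prop}\label{p:max}
Let $V$ be admissible and $G=T\hE$. Then $\hE$ is maximal in $G$ if and only if $V$ is as in Table \ref{tab}.
\end{prop}

The dimension of $V$ is bounded in terms of $d$. So only finitely many simple groups that are not of Lie type in characteristic $p$ can act on $V$, and only finitely many root systems and restricted highest weights can arise. We may therefore use ordinary characters for the former groups, and the characteristic zero dimensions and tensor products for the latter modules.

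In Lemmas \ref{l:prop}--\ref{l:other} we assume that $V$ is as in Table \ref{tab}.

\begin{lem}\label{l:prop}
\begin{enumerate}
\item[(a)] In type I we have $\dim V>2.1^d$, and in type II we have $\dim V>2^{d/2}2.1^d$. In both types $\dim V$ is neither a prime power nor a proper power.
\item[(b)] In types I and II, $V|_S$ is primitive and $\hE$ preserves no tensor decomposition of $V$. Moreover, $V|_S$ extends neither to a stable module for $2.\A_d$ nor to $2.\A_{d+1}$.
\item[(c)] In type III, $q^{k^2/5}<\dim V<q^{k^2/2-k/4}$, the dimension is not a prime power, and $V|_S$ is tensor indecomposable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The dimension is $d!/2\Pi$ in type I and $2^{(d-b)/2}d!/2\Pi$ in type II, where $\Pi$ is the product of the $d$ hook lengths or shifted hook lengths. Their mean is at most $a$ in type I and at most $(h_1+1)/2+2b$ in type II. Since $3\leq b\leq\sqrt{2d}$, both means are at most $d/6+O(\sqrt d)$. The bounds follow from Stirling's formula and the inequality of arithmetic and geometric means, as $6/\mathrm{e}>2.2$. All the lengths are less than $3d/4$, so a prime in $(3d/4,d]$ divides $\dim V$ exactly once.

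(b) The partition $\mu$ of Lemma \ref{l:lab} has exactly three removable nodes in type I, and satisfies $\mu_1-\mu_2=1$ in type II. By theorems of Djokovi\'c--Malzan and Nett--Noeske \cite[Theorem 4.3]{HHM}, an imprimitive irreducible character of $2.\A_n$, $n\geq10$, has degree at most $2^n$, or has label $(j+1,j^{j-1})$, or is a spin character with label $(j+1,j-1,j-2,\dots,1)$. By \cite{BK1,BK2,Be}, an irreducible product of two nonlinear characters of $2.\Sy_n$, $n\geq7$, is either a non-spin character labelled by a staircase, or a spin character whose first two parts differ by $2$. None of these is $V|_S$.

Since $\mu$ is not obtained from a rectangle or a staircase by removing a node, $V|_S$ has no stable extension to $2.\A_d$. The only non-stable extensions are $V$ and $V^\sigma$. These extend to $2.\A_{d+1}$ only if $h_b=1+\delta$, which is not the case.

(c) By Lemma \ref{l:aff}, $V^Q$ is an irreducible $\GL_{k-1}(q)$-module whose cuspidal support has no factor $\GL_1(q)$. So its semisimple label has no eigenvalue in $\F_q$, and Green's degree formula \cite{Gr} gives $\dim V^Q\geq q^{(k-1)^2/4}/4$. The upper bound holds because the character degrees of $\SL_k(q)$ are $O((\log k)^3q^{k(k-1)/2})$, by \cite[Theorem 5.1]{LMT}. A primitive prime divisor of $q^k-1$ divides $\dim V$ but not its divisor $\dim V^Q>1$.

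Finally, if $V=V_1\otimes V_2$ with both factors nontrivial, then every nontrivial character $\psi$ of $Q$ occurs in each factor. The subspaces $(V_1)_\psi\otimes(V_2)_{\psi^{-1}}$ contradict \eqref{e:star}.
\end{proof}

\begin{lem}\label{l:red}
If $\hE$ is not maximal in $G$, then there is a simple group $Y$ with $S<Y<T$ such that $Y\hE$ is almost simple and has $\hE$ as a maximal subgroup.
\end{lem}
\begin{proof}
Choose $M<G$ in which $\hE$ is maximal, and let $Y\leq M\cap T$ be a minimal normal subgroup of $M$. If $Y$ were not homogeneous on $V$, then $M$ would lie in a $\cC_2$-subgroup, the classes $\cC_1$ and $\cC_3$ being excluded as $S$ is perfect and absolutely irreducible. This is ruled out by Lemma \ref{l:prop}(b) or by the conditions for type III. If $Y$ were homogeneous and reducible, then $M$ would preserve a tensor decomposition. So $Y$ is irreducible, and it is nonabelian because $\dim V$ is not a prime power.

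Thus $V$ is a tensor product of modules of equal dimension, one for each of the $t$ simple factors of $Y$. In types I and II we get $t=1$ from Lemma \ref{l:prop}(a). In type III we have $t\leq\log_2\dim V<q^{k-1}$, so $S$ normalises each factor, and $t=1$ by Lemma \ref{l:prop}(c). By the Schreier conjecture $S\leq Y$, and $Y\neq S$ as $\hE=N_G(S)$. Hence $M=Y\hE$ and $C_M(Y)=1$. Also $Y\neq T$, as $M\neq G$.
\end{proof}

Since $n$ or $k$ is large, such a group $Y$ is alternating or classical of large dimension. In the classical case let $W$ be its natural module and $m=\dim W$.

\begin{lem}\label{l:charp}
$Y$ is not classical of characteristic $p$.
\end{lem}
\begin{proof}
Suppose that it is. By Lemma \ref{l:geo}(a), $S$ is absolutely irreducible on $W$. By Steinberg's theorem, $V$ is a tensor product of twists of restricted modules for the algebraic group $\mathbf Y$. In type III there is only one factor, by Lemma \ref{l:prop}(c). In types I and II the group $\hE/S$ of order $2$ permutes the factors. If there were more than one, then $\hE$ would preserve a tensor decomposition or $\dim V$ would be a square. So we may assume that $V=V(\nu)$ is restricted. It is not $W$ or $W^*$, since $Y\neq T$.

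Write $\nu$ in the usual coordinates, with median coordinate $0$ if $\mathbf Y=\SL(W)$. The size of its Weyl group orbit shows that $\nu$ has at most $2\log_2\dim V$ nonzero coordinates if $\mathbf Y=\SL(W)$, and at most $\log_2\dim V+1$ otherwise. Let $K\leq S$ be perfect. We claim that
\begin{equation}\label{e:fix}
\text{if }\dim W^K\geq2\log_2\dim V+2,\text{ then }V^K\neq0.
\end{equation}
Indeed, we can choose inside $W^K$ the basis vectors, or hyperbolic pairs, that carry the nonzero coordinates of $\nu$. Then $K$ lies in the simple subgroup belonging to the other coordinates, and this fixes a highest weight vector.

\emph{Type III.} For a nontrivial character $\psi$ of $Q$, let $L_\psi^\infty$ be the perfect residual of its stabiliser in a Levi subgroup $L$ of $P$. By \cite[Theorem 1]{MRT}, if $L_\psi^\infty$ has a nonlinear constituent on $W_\psi$, then $S$ is reducible on every nontrivial restricted module other than $W$ and $W^*$. So $L_\psi^\infty$ is trivial on $W_\psi\neq0$ for all $\psi\neq1$. Put $j=\lceil4\log_2k\rceil$. A subgroup $K=\SL_{k-1-j}(q)$ of $L$ fixes $q^j-1$ nontrivial characters of $Q$, and so $\dim W^K\geq k^4-1$. As $q\leq k$, we may apply \eqref{e:fix}. Then \eqref{e:frob} gives $\dim V\leq q^{2k(j+1)}$, contrary to Lemma \ref{l:prop}(c).

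\emph{Types I and II.} Here $V$ is self-dual and $\dim V\leq n^{n/2}$. We argue in three steps.

\emph{Step 1: $m<n^4$.} Suppose not. Then $\nu$ is a partition, or a pair of equal partitions if $\mathbf Y=\SL(W)$, with $e\geq2$ boxes in all. The module $V$ has weights with entries in $\{0,\pm1\}$ and at least $\min(e,m/4)-2$ nonzero coordinates. Counting their conjugates gives $e\leq n\log_2n$.

Remove two boxes, one from each partition in the linear case, to obtain a weight $\nu'$. There is a surjection $R\otimes V(\nu')\to V$ for some nontrivial irreducible $\mathbf Y$-summand $R$ of $\mathrm{End}(W)$. The induced map $R\to\mathrm{Hom}(V(\nu'),V)$ is injective. Let $s\in2.\A_n$ be the element of order $5$ above a $5$-cycle. It is rational, so it has at least four eigenvalues on $W$, and none of $s$, $s+s^{-1}$, $s-s^{-1}$ is a scalar. So the projections to $R$ of the conjugates of $s$ span a nonzero $S$-submodule $I$ with $\dim I<n^5$. The image of $I\otimes V(\nu')$ is a nonzero $S$-submodule of $V$. Hence $\dim V\leq n^5\dim V(\nu')$.

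By \cite{EK}, $\dim V(\nu)$ is a product of $e$ factors $m+c$ with $|c|\leq2e$, divided by the product of the hook lengths. Removing two boxes divides the latter product by at most $e^2$. Since $m\geq8e^2$, we obtain $\dim V\geq m^2\dim V(\nu')/2e^2$. Thus $m^2\leq2e^2n^5<n^8$, a contradiction.

\emph{Step 2: $W$ is the deleted permutation module.} Spin modules have exponential dimension. So by \cite{Ja}, $W$ is a Specht module $S^{(n-i,\rho)}$ with $i\leq4$. Suppose that $i\geq2$, and let $j=\lfloor n/2\rfloor$ and $K=2.\A_{n-j}$. Then $W^K$ contains the Specht module $S^{(j-i,\rho)}$ for $\Sy_j$, whose dimension is at least $j(j-3)/2$. By \eqref{e:fix}, $V^K\neq0$. So $V$ is of type I, and $\mu$ has a row or column of length at least $n/2$. This is false, as $a\leq d/6+2$.

\emph{Step 3.} Now $\mathbf Y=\mathrm{Spin}(W)$. For a $3$-cycle $t$ put $c_t=t-t^{-1}\in\mathfrak{so}(W)$, and let $\pi$ be the representation of $\mathfrak{so}(W)$ on $V$. The operator $\sum_t\pi(c_t)^4$, with one term for each $3$-subset, commutes with $S$ and so is a scalar. Let $\langle x,y\rangle$ be a totally singular $2$-space of $W$. For a suitable maximal torus, with highest root $\theta$, the coefficient of $e_\theta$ in $c_t$ is $(c_tx,y)$. The component of weight $4\theta$ of our operator is therefore
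\[
\Big(\sum_t(c_tx,y)^4\Big)\pi(e_\theta)^4=0 .
\]
Let $x$ and $y$ have entries $(1,\mathrm{i},-1,-\mathrm{i})$ on two disjoint $4$-sets, and zero entries elsewhere. For $t=(f\,g\,h)$, the number $\pm(c_tx,y)$ is the determinant with rows $(1,1,1)$, $(x_f,x_g,x_h)$ and $(y_f,y_g,y_h)$. The triples with two points in one $4$-set and one in the other contribute $2\cdot64$ to the sum. Those with one point in each and one outside contribute $16(n-8)$. The rest contribute $0$, so the sum is $16n\neq0$.

Hence $\pi(e_\theta)^4=0$, that is, $\nu_1+\nu_2\leq3$. If $\nu$ is integral, then $V$ is a constituent of $W^{\otimes i}\otimes\bigwedge W$ with $i\leq2$, and so $\dim V\leq n^22^n$. Otherwise $V$ is a constituent of the product of such a module with a spin module. Then $V$ is of type II and $\dim V\leq n^22^{3n/2}$. Both bounds contradict Lemma \ref{l:prop}(a).
\end{proof}

\begin{lem}\label{l:other}
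$Y$ is neither alternating nor classical of characteristic $\ell\neq p$.
\end{lem}
\begin{proof}
Let $Y=\A_m$. If $\hE$ is not primitive, then $Y\hE$ is $\Sy_d$ or $\A_{d+1}$, contrary to Lemma \ref{l:prop}(b). So $\hE$ is primitive, with $m\geq\binom n2$ in types I and II and $m\geq q^{k-1}$ in type III. Thus $\dim V<2^{m/4}$, which is too small for a spin or non-stable module. So $V$ is a Specht module for $\Sy_m$, and $\mathrm{End}(V)$ contains $S^{(m-2,2)}$ by \cite{Sa}. Then $S$ fixes no nonzero vector of $S^{(m-2,2)}$, and being transitive it is $2$-homogeneous. But $\A_n$ has no such action of degree $m>n$, and the $2$-transitive actions of $\SL_k(q)$ do not extend to $\hE$.

Now let $Y$ be classical of characteristic $\ell\neq p$, so that $\dim V\geq2^{m/2-2}$.

\emph{Types I and II.} We have $m=O(n\log n)$. By Lemma \ref{l:geo}(a), \cite{Ja} and \cite[\S5.3]{KL}, $W$ is the fully deleted permutation module over $\F_\ell$. So $Y$ is orthogonal, or symplectic with $\ell=2$. Choose $j\in\{n-12,n-13\}$ prime to $\ell$, and let $K=\A_j$. Then $W=[W,K]\perp W^K$ with $\dim W^K\geq11$, and $K$ preserves a quadratic form on $[W,K]$ that polarises to the bilinear form.

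Take a nonzero singular $w\in W^K$. The unipotent radical of the stabiliser of $\langle w\rangle$ is abelian. Its nontrivial characters correspond to the nonzero vectors of $w^\perp/\langle w\rangle$, together with the quadratic forms on this space in the symplectic case. Their orbits under $Y_w$ are given by norm or by type. Each orbit has length at least $2^{n-8}$ and contains a character fixed by $K$. So $V$ has a nonzero $K$-invariant subspace of dimension at most $2^{8-n}\dim V$, contrary to \eqref{e:frob}.

\emph{Type III.} If $\ell\neq r$ then $m\geq q^{k-1}-1$, and $\dim V$ is too large. So $\ell=r$. We go through the cases of Lemma \ref{l:geo}(c), noting that $Y=\PSL_{k+1}(q)$ is excluded in Table \ref{tab}.

Suppose that $Y=\PSL_k(q^s)$. The unipotent radical of $Y$ corresponding to $Q$ is, as an $L'$-module, a direct sum of $s$ copies of $Q$, the first being $Q$ itself. All its nontrivial characters occur in $V$. Those supported on the second summand contradict \eqref{e:star}.

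Suppose that $\hE\in\cS$. Compare the upper bound in Lemma \ref{l:prop}(c) with the Landazuri--Seitz bound for $Y$. By Steinberg's theorem and \cite[Theorem 5.1]{Lue}, the module $W$ is an exterior square, a symmetric square, the adjoint module or a product of two twisted natural or dual modules, or else $|W|\geq q^{k^3/27}$. Only the exterior square survives the comparison, with $Y=\PSL(W)$. There $K=\SL_{k-3}(q)$ fixes two independent vectors of $W$. So $K$ fixes a nontrivial character of the group of transvections centred at one of them. All $q^{m-1}-1$ nontrivial characters of this group occur in $V$ with equal multiplicity. Now \eqref{e:frob} gives $q^{m-1}-1\leq q^{6k}$, which is false.

Finally, suppose that $S$ stabilises a totally singular space $\langle e_1,\dots,e_k\rangle$, where $m=2k$. The unipotent radical $J$ of its stabiliser is abelian, and the characters of $J$ correspond to the symmetric, alternating or hermitian forms on this space. The forms occurring in $V$ make up one $S$-orbit, of rank $\rho$ say, and $V$ is induced from the stabiliser of one of them. By Lemma \ref{l:hhm}, $\rho<k$.

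Let $Q^\dagger\leq J$ consist of the Siegel transformations associated with $e_k$ and the vectors of $\langle e_1,\dots,e_{k-1}\rangle$. It has the same order as $Q$, and the nontrivial elements of the two groups are all conjugate in $Y$. By Lemma \ref{l:aff}(d),
\[
\dim V^{Q^\dagger}/\dim V=(q-1)/(q^k-1).
\]
The left side is the proportion of forms $\psi$ in the orbit with $\psi(e_k,e_i)=0$ for all $i<k$. The forms with $e_k$ in their radical already have proportion $(q^{k-\rho}-1)/(q^k-1)$. So $\rho=k-1$ and there are no other such forms. Hence $\psi$ has no anisotropic vector, and is alternating. Its stabiliser is $q^{k-1}{:}\Sp_{k-1}(q)$. By Lemma \ref{l:hhm} the normal subgroup $q^{k-1}$ is trivial on $V_\psi$. Thus some irreducible module for $\SL_{k-1}(q)$ is induced from $\Sp_{k-1}(q)$, contrary to the same lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:max}]
If $V$ is as in Table \ref{tab}, then $\hE$ is maximal by Lemmas \ref{l:red}--\ref{l:other}. For the converse, the conditions for type III are clearly necessary. So let $V$ be as in Lemma \ref{l:lab} but not in the table. The congruence $b\equiv d\pmod4$ excludes $b=2$.

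If $b=1$, then $V|_S$ is an exterior power or the spin module of the deleted permutation module $W$ of $S$. So $\hE$ normalises a proper subgroup $\Omega(W)>S$ of $T$. Otherwise $h_b=1+\delta$. Appending $1$ to the sequence gives an extension of $V$ to $2.\A_{d+1}$ with the same character field, and so $\hE<\A_{d+1}<T$.
\end{proof}

\begin{construction}\label{c:cusp}
Let $q=2$, let $U$ be an irreducible cuspidal module for $\GL_{k-1}(2)$, and let $V$ be given by Lemma \ref{l:aff}. Then $V$ is of type III.
\end{construction}
\begin{proof}
The group $N$ acts by signs on the conjugates of $V^Q$. These are defined over the field of $V|_S$, and are mutually orthogonal for any $S$-invariant form. So $V$ is admissible.

Suppose that $\hE$ lies in a $\cC_2$-subgroup. By Lemma \ref{l:hhm} and the cuspidality of $U$, the stabiliser in $S$ of a summand lies in the stabiliser of a point or a hyperplane. Since $\hE$ induces a graph automorphism, it lies in one of each, and the summand is fixed by both unipotent radicals. These either generate $S$, or give a vector of $U$ that violates Lemma \ref{l:aff}(c).

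Suppose next that $S<Y\cong\GL_{k+1}(2)$ with $Y\leq T$. Then $S$ is a Levi subgroup of $Y$, with unipotent radical $J$ of order $2^k$. An eigenspace $V_\psi$ of $J$ is a cuspidal module for $\GL_{k-1}(2)$, by Lemma \ref{l:aff}. It is fixed by $\ker\psi$ and by the unipotent radical of $S_\psi$, which together generate the unipotent radical of a parabolic subgroup of $Y$ with Levi factor $\GL_{k-1}(2)\times\GL_2(2)$. The modules Harish-Chandra induced from $V_\psi$ and an irreducible $\GL_2(2)$-module are irreducible. So $V$ is one of them, and $\dim V>(2^k-1)\dim U$, a contradiction.
\end{proof}

\section{Graphs of a fixed valency}\label{s:val}

It remains to deal with the edge-stabilisers that are not almost simple.

\begin{prop}\label{p:fin}
For each large $d$, only finitely many edge-primitive $2$-arc-transitive graphs of valency $d$ have an edge-stabiliser in $\Aut(\Gamma)$ that is not almost simple.
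\end{prop}
\begin{proof}
Let $G=\Aut(\Gamma)$, and define $T,E,H,A$ as in Hypothesis \ref{h}. By Lemma \ref{l:lu} we may assume that $G$ is almost simple. The action on edges has a subdegree $2(d-1)$, so $|E|$ is bounded in terms of $d$ by the Sims conjecture \cite{CPSS}. On the other hand $|E|\geq d-1$ is large.

Suppose that $E$ is not almost simple and that $|T|$ is sufficiently large in terms of $d$. Then $T$ is of Lie type. We inspect the maximal subgroups that are not almost simple, using \cite{KL,BHRD} for classical groups and \cite[Theorem 2]{LS} for exceptional groups. Some have absolutely bounded order, and so do not occur here. The rest have order tending to infinity with $|T|$, except for the $\cC_6$-subgroups and the $\cC_2$-subgroups of type $\mathrm{O}_1(p)\wr\Sy_m$. In these two cases $A$ has a unique minimal normal subgroup, and it is elementary abelian and noncyclic. Also $A$ has a unique nonabelian composition factor $X$, which has large order and is $\mathrm{PSp}_{2j}(\ell)$ with $\ell$ prime, $\Omega^\pm_{2j}(2)$ or $\A_m$.

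Let $K_v\trianglelefteq A$ be the kernel of $H$ on $\Gamma(v)$. It is soluble, since otherwise the perfect residual of $A$ would be normal in both $H$ and $E$. If $K_v\neq1$, then $K_u\cap K_v\neq1$, and $H/K_v$ has a normal subgroup $\PSL_k(q)$ acting on projective points, by Lemma \ref{l:lu}(c). If $K_v=1$, the same conclusion follows from the list of $2$-transitive groups. So $X\cong\PSL_{k-1}(q)$, which forces $k=3$, $j=1$ and $q=\ell$. Now $|E|$ divides $|\AGL_2(\ell)|$. But $A/K_v$ contains the point stabiliser of $\PSL_3(\ell)$, whose order is $|\AGL_2(\ell)|/(3,\ell-1)$. Comparing $2$-parts contradicts $|E:A|=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
The first assertion follows from Lemma \ref{l:lab}, Construction \ref{c:graph} and Proposition \ref{p:max}. For the second, Proposition \ref{p:fin} and Theorem \ref{t:as} show that all but finitely many of the graphs are $\Gamma(V)$ with $V$ admissible and $\Aut(\Gamma)=T\hE$. Each prime $p$ gives finitely many admissible modules, so we may assume that $p$ is large. Then $V$ is as in Table \ref{tab}, by Proposition \ref{p:max}.
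\end{proof}

\begin{proof}[Proof of Theorem \ref{t:val}]
A sequence $h_1,\dots,h_b$ of type I or II gives modules for infinitely many primes $p$, and hence graphs of unbounded order. We determine when such a sequence exists.

Let $d$ be even, so that $b$ is even. In type I the mean of the $h_i$ is even, so $4\mid d$. In type II we have $d=(b/2)(h_1+h_b)$ with $h_1+h_b$ odd, so $4\mid b$ and again $4\mid d$. Conversely, take type I with $b=4$ if $8\mid d$, and type II with $b=8$ if $d\equiv4\pmod 8$.

Let $d$ be odd. Then $b$ is odd and $d=bc$, where $c$ is the middle term. The congruence $b\equiv d\pmod4$ says that $c\equiv1\pmod4$. The condition on $h_b$ is $b\leq2c-5$ in type II, and is the stronger condition $b\leq c-4$ in type I. This gives the stated criterion.

Type III adds no new valencies. Indeed $d=q^k$ with $k$ large, so either $4\mid d$, or $q$ is odd and we may take $c$ to be whichever of $q^{k-1}$ and $q^{k-2}$ has even exponent. The first assertion now follows from Theorem \ref{t:class}. A prime does not satisfy the criterion, so the second assertion follows from Lemma \ref{l:lu}(a).
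\end{proof}

\end{document}
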